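\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rigorous correlation properties of a bosonic mixture in a harmonic trap,
from three to many bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the exact ground state of one impurity and $N$ bosons in a
one-dimensional harmonic trap, with contact repulsions $g_{IM}$ and $g_{MM}$. For
three particles we prove that the impurity lies farther out than a majority boson
if and only if $g_{IM}>g_{MM}$, and we prove the outward shift for four particles.
For $N\to\infty$ at fixed couplings the same line becomes a sharp transition from
the center to the edge of the cloud. For all $0<g_{MM}<g_{IM}<\infty$ we obtain the
limiting impurity energy, density, momentum distribution, pair correlation and
contact. They are given by one bound state in a Painlev\'e II potential, of width
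$(12g_{MM}N)^{-1/9}$. For ideal bosons this state is replaced by an Airy function.
The derivations start from the many-body Hamiltonian and assume no ansatz.
\end{abstract}

\section{Introduction}

Cold atoms in one-dimensional traps can be prepared with a particle number that is
controlled atom by atom \cite{serwane,wenz}, and impurities with tunable
interactions can be placed in a trapped Bose gas \cite{catani}. The simplest model
of such a mixture has $N$ bosons and one distinguishable atom of the same mass in a
harmonic potential. The Bethe ansatz does not apply to it, and most of what is known
about its correlations is numerical or variational.

Barfknecht, Dehkharghani, Foerster and Zinner \cite{source} approximated the ground
state by a product of two-body solutions. They computed correlations for $N=2$ and
$3$ and found that a strongly repelled impurity moves to the sides of the trap. The
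three-body problem is solvable for ideal bosons and an impenetrable impurity
\cite{zinner}, and has been diagonalized for other couplings \cite{garcia}. An
adiabatic method agrees with numerics to a few percent for up to ten particles
\cite{amin}. Pair products lose accuracy as $N$ grows: an improved version misses
the impurity energy by 24\% at $N=7$ \cite{rojo}.

For large clouds, mean-field theory suggests that the minority component is expelled
when it is repelled more strongly than the bosons repel each other \cite{molmer}. It
also gives a Painlev\'e profile at the surface of the cloud \cite{dalfovo}, and
related impurity states bound to a hard wall have been studied in
\cite{petkovic,breu}. Such predictions need justification, since decoupling the
impurity from the bosons can produce a spurious localization even at weak coupling
\cite{breu}. The rigorous results we know of concern the macroscopic profile without
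an impurity \cite{lsy}, or an impurity in a homogeneous gas in the mean-field and
Gross--Pitaevskii scalings \cite{ms,lt}. There is also the case of ideal bosons and
an impenetrable impurity, where the interaction energy is twice the survival exponent
of a Brownian pursuit problem \cite{kr}. This exponent is asymptotic to
$\frac14\ln N$ \cite{lishao}, and an exact solution for $N=3$ has recently been
given \cite{biroli}.

Here we replace the trial function of \cite{source} by statements about the true
ground state. We first locate the onset of the outward shift in the few-body systems.
We then determine the large-$N$ correlations of an expelled impurity for arbitrary
fixed, finite couplings, which is our main result. The results are stated in
section~\ref{res} and proved in the appendices.

\section{Hamiltonian and Edge Wave Function}

\subsection{Hamiltonian}

In oscillator units, with $h=-\frac12\partial_x^2+V$ and $V(x)=x^2/2$, we consider
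\begin{equation}
H=H_N+h(x_I)+g_{IM}\sum_{j=1}^N\delta(x_I-x_j),\qquad
H_N=\sum_{j=1}^N h(x_j)+g_{MM}\sum_{i<j}\delta(x_i-x_j).
\end{equation}
We abbreviate $g=g_{MM}$ and $\eta=g_{IM}/g_{MM}$. The operators are defined by their
quadratic forms, and $g_{IM}=\infty$ means a Dirichlet condition. The ground states
of $H$ and $H_N$ are $\Psi$ and $\Phi_N$, with energies $E$ and $E_N$. For finite
couplings they are unique and strictly positive even if no statistics is imposed, so
they have all the symmetries of the Hamiltonian. For $g_{IM}=\infty$ we take $\Psi$
nonnegative and even.

\subsection{Edge wave function}

We define a radius and a width by
\begin{equation}
R=\begin{cases}\sqrt{2\mu},\quad \mu=E_{N+1}-E_N,& g>0,\\
\sqrt{\ln N},& g=0,\end{cases}
\qquad \ell=(2R)^{-1/3}.
\end{equation}
Here $\mu$ is the exact chemical potential of the gas without the impurity.

Let $u$ be the Hastings--McLeod function \cite{hm}. It is the positive solution of
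$u''=su+2u^3$ with $u\sim\mathrm{Ai}(s)$ as $s\to\infty$ and $u\sim\sqrt{-s/2}$ as
$s\to-\infty$. For $g>0$ and $1<\eta<\infty$ we set
\begin{equation}\label{K}
K=-\frac{d^2}{ds^2}+w(s),\qquad w(s)=s+2\eta\,u(s)^2 .
\end{equation}
The potential grows like $s$ on the right and like $(\eta-1)|s|$ on the left. We
call the lowest eigenvalue $\lambda$ and the normalized positive eigenfunction
$\psi$. Both depend only on $\eta$.

For $g=0$ we take instead $w=s$ for $s\ge0$ and $w=\infty$ for $s<0$. If $a_1$ is
the first zero of the Airy function, then
\begin{equation}\label{airy}
\lambda=|a_1|,\qquad
\psi(s)=\frac{\mathrm{Ai}(s+a_1)}{|\mathrm{Ai}'(a_1)|}\quad(s\ge0),\qquad
\psi(s)=0\quad(s<0).
\end{equation}

\section{Probability Densities}\label{res}

We begin with the two systems of \cite{source} and then let $N$ grow. The coordinate
of a majority boson is written $x_M$.

\subsection{Two Bosons and one Impurity}

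For $N=2$ and all $0\le g_{MM}<g_{IM}<\infty$,
\begin{equation}\label{three}
P(|x_I|>r)>P(|x_M|>r)\ \text{ for every } r>0,\qquad
P(\text{impurity in the middle})<\tfrac13 .
\end{equation}
Both inequalities are reversed for $g_{IM}<g_{MM}$ and become equalities for
$g_{IM}=g_{MM}$. An arbitrarily small excess of repulsion therefore moves the whole
impurity distribution outward relative to the majority. Appendix~\ref{few} proves a
version with three different couplings.

\subsection{Three Bosons and one Impurity}

For $N=3$ and all $0\le g_{MM}<g_{IM}<\infty$, the same appendix shows that
\begin{equation}\label{four}
\langle x_I^2\rangle>\langle x_M^2\rangle,\qquad
P(\text{impurity is leftmost or rightmost})>\tfrac12 .
\end{equation}

\subsection{Many Bosons: the Transition}

Fix $0<g<\infty$ and $0\le\eta\le\infty$, and let $N\to\infty$. Then
\begin{equation}\label{radius}
R\sim(3gN/2)^{1/3},\qquad \ell\sim(12gN)^{-1/9},
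\end{equation}
and the distribution of $z=|x_I|/R$ converges weakly to
\begin{equation}\label{phases}
\begin{cases}
\delta(z),& g_{IM}<g_{MM},\\
\frac32(1-z^2)\ \text{ on }[0,1],& g_{IM}=g_{MM},\\
\delta(z-1),& g_{IM}>g_{MM}.
\end{cases}
\end{equation}
The line on which the three-body inequalities change sign thus becomes a
discontinuous transition.

\subsection{Many Bosons: Correlations at the Edge}

Fix couplings with either $0<g_{MM}<g_{IM}<\infty$ or $0=g_{MM}<g_{IM}\le\infty$.
As $N\to\infty$,
\begin{equation}\label{energy}
E=E_N+\frac{R^2}{2}+\frac{\lambda+o(1)}{2\ell^2},
\end{equation}
and there are normalized, nonnegative states $\Theta_\pm$ of the bosons such that
\begin{equation}\label{wave}
\Big\|\Psi-\frac1{\sqrt{2\ell}}\sum_\pm
\psi\Big(\frac{\pm x_I-R}{\ell}\Big)\Theta_\pm(x_1,\dots,x_N)\Big\|\to0 .
\end{equation}
The impurity density and momentum distribution, each normalized to one, are
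therefore
\begin{align}
\rho_I(x)&\simeq\frac1{2\ell}\,\psi\Big(\frac{|x|-R}{\ell}\Big)^2,\label{dens}\\
n(p)&\simeq\ell\,|\hat\psi(\ell p)|^2
+\ell\,\langle\Theta_+|\Theta_-\rangle\,
\mathrm{Re}\big[e^{-2ipR}\hat\psi(\ell p)^2\big].\label{mom}
\end{align}
Here $\hat\psi$ is the unitary Fourier transform, and the errors tend to zero in
$L^1$. The last term describes interference between the two edges. It averages out
by the Riemann--Lebesgue lemma, so the distribution of $\ell p$ converges weakly to
$|\hat\psi|^2$.

For $g>0$ we also obtain the impurity-majority pair correlation $\rho_{IM}(x,y)$,
normalized to $N$, and its integrated value at contact:
\begin{align}
g\ell^3\rho_{IM}(R+\ell s,R+\ell s')&\to\tfrac12\,\psi(s)^2u(s')^2,\label{pair}\\
g\ell^2\Big\langle\sum_j\delta(x_I-x_j)\Big\rangle&\to\int\psi^2u^2\,ds .
\label{contact}
\end{align}
The limit \eqref{pair} holds against continuous test functions of compact support.
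By the usual cusp relation \cite{od}, the coefficient of the $p^{-4}$ tail of $n(p)$
is $C=g_{IM}^2\langle\sum_j\delta(x_I-x_j)\rangle/2\pi$. Hence
\begin{equation}
C\sim\frac{g_{IM}^2}{2\pi g_{MM}}\,(12g_{MM}N)^{2/9}\int\psi^2u^2\,ds .
\end{equation}

For interacting bosons, \eqref{energy} says that turning one boson into an impurity
costs $(\lambda/2+o(1))(12gN)^{2/9}$. A one-body problem appears at any fixed
coupling because the number of bosons in the edge layer, of order $1/(g\ell)$,
diverges. A single impurity is then too weak to deform the layer.

For ideal bosons the result is independent of $g_{IM}$:
\begin{equation}
E=\frac N2+\frac12\ln N+\big(2^{-1/3}|a_1|+o(1)\big)(\ln N)^{1/3}.
\end{equation}
At $g_{IM}=\infty$ the term $\frac12\ln N$ is the result of \cite{kr,lishao}. In
particular, the impurity energy does not saturate, as an extrapolation from $N\le7$
had suggested \cite{rojo}. In this case the pair ansatz of \cite{source}, before its
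widths are optimized, is $\prod_j|x_I-x_j|$ times the oscillator ground state. It
gives $\rho_I\propto(x^2+\frac12)^Ne^{-x^2}$, with peaks at $x^2=N-\frac12$. The
true density is concentrated at $x^2\sim\ln N$.

\section{Conclusions}

We have shown that $g_{IM}=g_{MM}$ is the exact threshold for the outward shift of
the impurity, both for three particles and for $N\to\infty$. Above it, the large-$N$
correlations follow from the single function $\psi$. The limits hold at fixed
interaction strengths and give a test for any trial function meant for large systems.

Several questions remain open. We have no rate of convergence, and the scale
$N^{-1/9}$ suggests that it is slow. The radius $R$ is known explicitly only to
leading order when $g>0$, and the overlap in \eqref{mom} is not determined. For
$\eta<1$, and for $\eta=\infty$ with $g>0$, we have located the impurity but have not
found its shape. Finally, we do not know whether inequalities like \eqref{three} hold
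for every finite $N$.

\appendix
\numberwithin{equation}{section}

\section{Deduction of the few-body inequalities}\label{few}

The center of mass separates and is Gaussian. Let $\mathcal E$ be the ground state
energy of the relative motion. We use the following maximum principle. Let $H_Q$ be
a Hamiltonian with Dirichlet conditions on a connected region $Q$, with lowest
eigenvalue above $\mathcal E$. Then $(H_Q-\mathcal E)^{-1}$ has a strictly positive
kernel. So if a finite-energy function $D$ vanishes on $\partial Q$ and
$(H_Q-\mathcal E)D$ is a nonzero, nonnegative measure, then $D>0$ in $Q$.

\subsection{Three particles}

Take finite couplings $g_{12},g_{13},g_{23}\ge0$ with $g_{13}>g_{23}$. Put
$X=(x_1-x_2)/\sqrt2$ and $Y=(x_1+x_2-2x_3)/\sqrt6$. The relative ground state $\phi$
is even, so
\[
\tilde\phi(X,Y):=\phi(-X,Y)=\phi(X,-Y).
\]
The function $\tilde\phi$ is the ground state with $g_{13}$ and $g_{23}$ exchanged.

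The only contact line inside $Q=\{X>0,\,Y>0\}$ is $x_2=x_3$. Let $H_Q$ be the
relative Hamiltonian restricted to $Q$. Its lowest eigenvalue exceeds $\mathcal E$
because $\phi$ is unique and strictly positive. The difference $\phi-\tilde\phi$
vanishes on $\partial Q$ and satisfies
\begin{equation}
(H_Q-\mathcal E)(\phi-\tilde\phi)=(g_{13}-g_{23})\,\delta(x_2-x_3)\,\tilde\phi .
\end{equation}
Hence $\phi>\tilde\phi$ in $Q$. If $O\not\equiv0$ is odd in $X$ and in $Y$ and
nonnegative in $Q$, it follows that
$\langle O\rangle=2\int_Q(\phi^2-\tilde\phi^2)\,O>0$.

Let $P_r(y)$ be the probability that $|x_{CM}+y|>r$. It is even and strictly
increasing in $|y|$. The choice
\[
O=P_r(Y/\sqrt6+X/\sqrt2)-P_r(Y/\sqrt6-X/\sqrt2)
\]
gives $P(|x_1|>r)>P(|x_2|>r)$. Particle 1 is never in the middle in $Q$, so we may
also take $O=\mathbf 1(2\text{ in the middle})-\mathbf 1(1\text{ in the middle})$.
Thus particle 1 is in the middle less often than particle 2. Letting the impurity be
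particle 1 gives \eqref{three}. Letting it be particle 2 gives the reversed
inequalities.

\subsection{Four particles}

We use the octahedral symmetry of the four-body problem \cite{harshman}. In
orthonormal coordinates $(a,b,c)$, the positions relative to the center of mass are
\[
\tfrac12(a+b+c),\quad\tfrac12(a-b-c),\quad\tfrac12(-a+b-c),\quad\tfrac12(-a-b+c).
\]
Let $H^0$ be the relative Hamiltonian with all couplings equal to $g_{MM}$. It is
invariant under permutations and sign changes of $a,b,c$. Let $Q=\{a>0,\,b>0\}$, and
let $f$ be the ground state of $H^0_Q$, with energy $\mathcal E_Q$.

We first show that $\mathcal E_Q>\mathcal E$. Extended oddly in $a$ and $b$, the
function $f$ is an eigenfunction of $H^0$. It is symmetric in $a,b$ and even in $c$.
So
\[
G=f(a,b,c)+f(b,c,a)+f(a,c,b)
\]
is a symmetric eigenfunction, positive for $a,b,c>0$. On the plane $a+b=0$ its last
two terms cancel and $G\le0$. By symmetry $G\le0$ also on $a+c=0$ and $b+c=0$. These
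are the contact planes of particle 1. The positive part $G_+$ therefore has mean
energy $\mathcal E_Q$ whatever the coupling of particle 1 is. It is not strictly
positive, so $\mathcal E_Q>\mathcal E$.

Now let $\phi_k$ be the relative ground state when particle $k$ is the impurity. By
parity, $\phi_2,\phi_3,\phi_4$ are obtained from $\phi_1$ by reversing $a$, $b$, $c$
respectively. Write
\[
\phi_1=S+F_{ab}+F_{ac}+F_{bc}.
\]
Here $S=\frac14\sum_k\phi_k>0$ is even in each variable, and each $F$ is odd in the
two variables shown and even in the third. In particular
$4F_{ab}=\phi_1-\phi_2-\phi_3+\phi_4$. Since $\phi_j=\phi_k$ on $x_j=x_k$, the
contact terms of the four pairs with opposite signs cancel, and
\begin{equation}
(H^0-\mathcal E)F_{ab}=\tfrac12(g_{IM}-g_{MM})
\big[\delta(a-b)\,\phi_2-\delta(a+b)\,\phi_1\big].
\end{equation}
The second term vanishes in $Q$, so $F_{ab}$ has the sign of $ab$. By symmetry
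$F_{ac}$ and $F_{bc}$ have the signs of $ac$ and $bc$. Consequently
\begin{equation}\label{sq}
\phi_1^2-\phi_2^2-\phi_3^2+\phi_4^2=8\,(SF_{ab}+F_{ac}F_{bc})
\end{equation}
has the sign of $ab$. Multiplying by $ab$ and integrating gives
$\langle ab\rangle>0$ in the state $\phi_1$. Thus
$\langle x_1^2-x_2^2\rangle=\langle a(b+c)\rangle>0$. The sector $x_1>x_2>x_3>x_4$
is $a>b>|c|$, which lies in $Q$. The integral of \eqref{sq} over it is proportional
to the probability of an outer position minus that of an inner one. This proves
\eqref{four}.

\section{Convexity of the energy in the particle number}\label{conv}

We show that, with $E_0=0$,
\begin{equation}\label{convex}
E_{M+1}+E_{M-1}\ge2E_M\qquad(M\ge1).
\end{equation}
The method is that of stable polynomials \cite{bb}, which was applied to the
exclusion process in \cite{bbl}. A polynomial is called stable if it has no zero with
all its variables in the open upper half-plane.

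Discretize $H_M$ on a finite grid of spacing $d$. Represent a symmetric wave function
$\varphi$ by the polynomial $\sum\varphi(x_1,\dots,x_M)z_{x_1}\cdots z_{x_M}$. On
polynomials of degree at most $J$, the Hamiltonian becomes
\[
\mathcal H=\sum_{x,y}\tilde h_{xy}\,z_x\partial_{z_y}+\frac g{2d}\sum_xn_x^2,
\qquad n_x=z_x\partial_{z_x}.
\]
Here $\tilde h$ is the finite-difference matrix of $h-g/(2d)$.

The first term generates the substitution $p(z)\mapsto p(e^{-T\tilde h}z)$. This
preserves stability, because $e^{-T\tilde h}$ has positive entries.

For the second term, fix all variables except $z=z_x$ in the upper half-plane. A
stable $p$ then has $k\le J$ zeros $r_i$, with $\mathrm{Im}\,r_i\le0$. For
$\mathrm{Im}\,z>0$ the set $\{1/(z-r):\mathrm{Im}\,r\le0\}$ is a disc with one
boundary point removed, and so is convex. Hence $p'/p=k/(z-r)$ for some $r$ with
$\mathrm{Im}\,r\le0$, and
\[
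(1\pm\alpha n_x)\,p=p\,\frac{(1\pm\alpha k)z-r}{z-r}\ne0\qquad(0<\alpha<1/J).
\]
So $1-\alpha^2n_x^2$ preserves stability. By the Lie product formula and Hurwitz's
theorem, $e^{-T\mathcal H}(1+\sum_xz_x)^J$ is stable. It is not the zero polynomial,
since its constant term is 1.

Setting all $z_x=z$ shows that $\sum_M\binom JMZ_Mz^M$ has only real zeros. Here
$Z_M=\langle1|e^{-TH_M}|1\rangle$ is computed on the grid, with $1$ the constant
function. Newton's inequalities give $Z_M^2\ge Z_{M-1}Z_{M+1}$ for $M<J$. The ground
states are positive, so $T\to\infty$ gives \eqref{convex} on the grid.

At fixed $M$, the grid energies converge to $E_M$ as $d\to0$ and the grid fills the
line. Sampling smooth functions of compact support gives the upper bound. For the
lower bound, the multilinear interpolants of the grid ground states are bounded in
$H^1$ and have bounded trap energy. A subsequence converges in $L^2$, weakly in
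$H^1$, and locally in $L^2$ on the contact planes. The energy is lower semicontinuous
under this convergence.

\section{Density of the majority bosons}\label{bath}

In this appendix $g>0$ is fixed. For a symmetric $M$-particle state $\Phi$, define
\[
\rho(x)=M\!\int\!|\Phi(x,\cdot)|^2,\quad
t(x)=M\!\int\!|\partial_1\Phi(x,\cdot)|^2,\quad
\rho_2(x)=M(M-1)\!\int\!|\Phi(x,x,\cdot)|^2 .
\]
The Cauchy--Schwarz inequality gives $t\ge(\partial_x\sqrt\rho)^2$. In particular
$\rho$ is continuous and vanishes at infinity.

\subsection{Energy in an interval}

We use a version of the box method of \cite{lsy}. Let $I$ be an interval of length
$L$, and let $0<\epsilon\le\frac12$. For every $n_0$ with
$0\le n_0\le\epsilon^2/(2gL)$,
\begin{equation}\label{box}
\int_I(\epsilon t+g\rho_2)\ge(1-\epsilon)\,\frac gL
\Big[(2n_0-1)\int_I\rho-n_0^2\Big].
\end{equation}
Indeed, on $I$ we have $|f(x)|\le|f(y)|+\sqrt L\,\|f'\|$, which implies
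\[
|f(y)|^2\ge\frac{1-\epsilon}L\|f\|^2-\frac L\epsilon\|f'\|^2 .
\]
Consider configurations in which exactly $n\ge1$ given particles are in $I$. Sum this
inequality over their ordered pairs and multiply by
$g_n=\min\{g,\epsilon^2/(Ln)\}$. The left side of \eqref{box} is then at least the
mean value of $(1-\epsilon)g_nn(n-1)/L$. For either value of $g_n$ we have
$g_nn^2\ge g(2n_0n-n_0^2)$ and $g_nn\le gn$. Averaging over $n$ gives \eqref{box}.

Take $\epsilon=\frac12$ and $n_0=1/(8gL)$, cover $[-r,r]$ by such intervals, and use
$V\ge r^2/2$ outside. This gives
\[
E_M\ge M\min\Big\{\frac1{16L^2}-\frac g{4L},\ \frac{r^2}2\Big\}-C(r,L),
\]
so $E_M/M\to\infty$. By \eqref{convex}, $\mu\ge E_N/N\to\infty$ and $\ell\to0$. Also
by \eqref{convex},
\begin{equation}\label{gc}
E_M-\mu M\ge E_N-\mu N=E_{N+1}-\mu(N+1)\qquad\text{for all }M.
\end{equation}

\subsection{Statement of the density limits}

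Add to $V$ a signed measure $\nu$ whose total variation is at most a fixed number
$B$. The resulting energies satisfy $E_M^\nu\ge\frac12E_M-B^2M$, so some $M$
minimizes $E_M^\nu-\mu M$. Let $\rho^\nu$ be the ground state density for any such
$M$. By \eqref{gc}, the case $\nu=0$ includes both $\Phi_N$ and $\Phi_{N+1}$.

We prove two statements, both uniform in $\nu$. First, as $N\to\infty$,
\begin{equation}\label{edge}
\ell^2g\rho^\nu(R+\ell s)\to u(s)^2\qquad\text{locally uniformly in }s .
\end{equation}
Second, for every $\epsilon>0$ there is an $A$ such that
\begin{equation}\label{bulk}
\Big|\frac{g\rho^\nu(x)}{\mu-V(x)}-1\Big|\le\epsilon
\qquad\text{if }\mu-V(x)\ge A\ell^{-2}\text{ and }N\ge A .
\end{equation}

\subsection{Removing and adding a particle}

Write $\rho=\rho^\nu$, and let $\Phi$ be the corresponding ground state. Test its
Schr\"odinger equation with $\chi(x_1)\Phi$, where $\chi\ge0$ is Lipschitz with
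compact support. The other particles have energy at least
$E^\nu_{M-1}\ge E_M^\nu-\mu$. As in \cite{ho}, this gives
\begin{equation}\label{remove}
\int\Big[\tfrac14\chi'\rho'+\chi\big(\tfrac12t+(V-\mu)\rho+g\rho_2\big)\Big]dx
+\int\chi\rho\,d\nu\le0 .
\end{equation}
For $M=0$ the inequality is trivial.

Next use $f(x_{M+1})\Phi$ as a trial state for $M+1$ particles. It need not be
symmetrized, since the bosonic ground state is the absolute one. From
$E^\nu_{M+1}\ge E_M^\nu+\mu$ we get
\begin{equation}\label{add}
\int\Big[\tfrac12f'^2+(V-\mu+g\rho)f^2\Big]dx+\int f^2\,d\nu\ge0 .
\end{equation}

\subsection{Scaling limits}

Take any sequence $N\to\infty$, with measures $\nu_N$, points $y_N$ and numbers
$m=m_N\to\infty$. With $x=y_N+z/m$, put
\[
v_N=\frac{\sqrt{g\rho}}m,\qquad \tau=\frac{gt}{m^4},\qquad
q=\frac{g^2\rho_2}{m^4},\qquad W_N=\frac{V-\mu}{m^2}.
\]
Suppose that the $v_N$ are locally uniformly bounded, and that $W_N\ge W-o(1)$
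locally uniformly for some continuous $W$. We claim that a subsequence of $v_N$
converges locally uniformly to a function $v$ with
\begin{equation}\label{sub}
-\tfrac12v''+Wv+v^3\le0\qquad\text{weakly on }\{v>0\}.
\end{equation}

In these variables $\tau\ge v_N'^2$, and \eqref{remove} becomes
\begin{equation}\label{scaled}
\int\Big[\tfrac12\chi'v_Nv_N'+\chi\big(\tfrac12\tau+W_Nv_N^2+q\big)\Big]dz
\le O(B/m).
\end{equation}
For $\chi=\theta^2$ the first term is at least
$-\frac14\theta^2\tau-\theta'^2v_N^2$. So $v_N$ is locally bounded in $H^1$, and a
subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$.

Apply \eqref{box} to an interval $I$ of length $d$ in $z$, taking for $n_0$ the mean
particle number $(m/g)\int_Iv_N^2$. This is allowed when
$d^2\sup_Iv_N^2\le\epsilon^2/2$, and it yields
\[
\int_I(\epsilon\tau+q)\ge\frac{1-\epsilon}d
\Big[\Big(\int_Iv_N^2\Big)^2-\frac gm\int_Iv_N^2\Big].
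\]
Multiply by $\min_I\chi$ and sum over adjacent intervals. Letting $N\to\infty$ and
then $d\to0$ gives
\[
\liminf\int\chi(\epsilon\tau+q)\ge(1-\epsilon)\int\chi v^4 .
\]
In the rest of \eqref{scaled} use $\tau\ge v_N'^2$ and weak lower semicontinuity,
and let $\epsilon\to0$. The result is
\[
\int\Big[\tfrac12(\chi v)'v'+\chi(W+v^2)v^2\Big]dz\le0 .
\]
By approximation this holds for all nonnegative $\chi\in H^1$ of compact support,
which proves \eqref{sub}.

If in addition $W_N\to W$ locally uniformly, then \eqref{add} gives
\begin{equation}\label{pos}
\int\Big[\tfrac12f'^2+(W+v^2)f^2\Big]dz\ge0
\qquad\text{for }f\in H^1\text{ of compact support}.
\end{equation}

\subsection{An upper bound on the density}

Let $k(x)^2=(\mu-V(x))_++\ell^{-2}$. For large $N$, uniformly in $\nu$,
\begin{equation}\label{apriori}
g\rho^\nu\le Ck^2 .
\end{equation}
Suppose not. Let $y_N$ maximize $g\rho/k^2$ and put $m^2=g\rho(y_N)$, so that
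$m/k(y_N)\to\infty$ along a sequence. The function $k^2$ has Lipschitz constant
$R=1/(2\ell^3)\le k(y_N)^3/2$. Hence $k(y_N+z/m)/k(y_N)\to1$ locally uniformly. It
follows that $v_N\le1+o(1)$, $v_N(0)=1$ and $W_N\ge-o(1)$. The limit $v$ has a
maximum at $0$. But \eqref{sub} with $W=0$ makes it strictly convex near $0$, a
contradiction.

\subsection{Identification of the limit}

For \eqref{edge} take $y_N=R$ and $m=1/\ell$, so that $W_N\to W=z/2$. For
\eqref{bulk} take any $y_N$ with $\ell^2(\mu-V(y_N))\to\infty$, and
$m^2=\mu-V(y_N)$. Then $R/m^3\to0$, so $W_N\to W=-1$.

In both cases \eqref{apriori} gives local boundedness, and every limit satisfies
$v^2\le C(1+|z|)$. The equation $-\frac12u_*''+Wu_*+u_*^3=0$ has a positive solution
with the same bound, namely $u_*=u$ in the first case and $u_*=1$ in the second. It
suffices to show that $v=u_*$.

The cutoffs $\theta_j=(1-j^{-1}\ln(1+|z|))_+$ increase to 1 and satisfy
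$\int(1+|z|)\theta_j'^2=2/j$. For $r=v/u_*$, inequality \eqref{sub} reads
\[
-\tfrac12(u_*^2r')'+u_*^4\,r(r^2-1)\le0 .
\]
Testing it with $\theta_j^2(r-1)_+$ and completing the square gives
\[
\int\theta_j^2u_*^4\,r(r+1)(r-1)_+^2\le\tfrac12\int\theta_j'^2u_*^2(r-1)_+^2
\le\tfrac12\int\theta_j'^2v^2\to0 .
\]
So $v\le u_*$. Next, \eqref{pos} with $f=\theta_ju_*$ gives
\[
\int\theta_j^2u_*^2(u_*^2-v^2)\le\tfrac12\int\theta_j'^2u_*^2\to0 .
\]
The integrand on the left is nonnegative, so $v=u_*$. The sequences were arbitrary,
and \eqref{edge} and \eqref{bulk} follow.

Finally let $\nu=0$. For $|x|\ge R+\ell$, inequality \eqref{remove} gives
$\rho''\ge4(V-\mu)\rho\ge\rho/\ell^2$. With \eqref{apriori} and the maximum
principle,
\begin{equation}\label{tail}
g\rho^0(x)\le C\ell^{-2}e^{-(|x|-R)/\ell}\qquad(|x|\ge R).
\end{equation}
Equations \eqref{bulk}, \eqref{apriori} and \eqref{tail} imply
\begin{equation}\label{tf}
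\int\big|g\rho^0-(\mu-V)_+\big|\,dx=o(R^3).
\end{equation}
Hence $gN\sim\frac23R^3$, which is \eqref{radius}.

\section{Deduction of the impurity correlations}\label{imp}

\subsection{A lower bound on the Hamiltonian}

Let $E_N+U(y)$ be the ground state energy of the $N$ bosons with the impurity held
at $y$, that is, with $\nu=g_{IM}\delta_y$. We then have the Born--Oppenheimer bound
\begin{equation}\label{bo}
H\ge E_N+h(x_I)+U(x_I),\qquad U(y)=U(-y)\ge0 .
\end{equation}
For $g>0$, let $M$ and $\rho^\nu$ be as in appendix~\ref{bath}. By the choice of $M$
and by \eqref{gc},
\[
E_N^\nu-\mu N\ge E_M^\nu-\mu M\ge E_M-\mu M+\int\rho^\nu d\nu
\ge E_N-\mu N+\int\rho^\nu d\nu .
\]
Therefore
\begin{equation}\label{U}
U(y)\ge\int\rho^\nu d\nu=\eta\,g\rho^\nu(y).
\end{equation}

\subsection{Energy and wave function for $1<\eta<\infty$}\label{main}

Put $e_N=2\ell^2(E-E_N-R^2/2)$. Use the trial state $f((x_I-R)/\ell)\Phi_N$, with $f$
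smooth and of compact support. By \eqref{edge} we find $\limsup e_N\le\lambda$.

For the lower bound define, at $x=R+\ell s$,
\[
w_N(s)=2\ell^2\big(V-R^2/2+U\big)=s+\ell^4s^2+2\ell^2U .
\]
We estimate $w_N$ in three regions.
\begin{itemize}
\item On bounded sets of $s$, \eqref{U} and \eqref{edge} give $w_N\ge w-o(1)$.
\item For $s>0$ we have $w_N\ge s$.
\item For $-1\le x\le R$ and large $N$ we have $\ell^2(\mu-V)\ge|s|/5$. Then
\eqref{U} and \eqref{bulk}, with $\epsilon=(\eta-1)/(2\eta)$, give
$w_N\ge(\eta-1)|s|/5$ once $|s|$ exceeds a constant.
\end{itemize}
So, for each $A$ and all large $N$,
\begin{equation}\label{wA}
w_N\ge w_A:=\min(w,A)-1/A\qquad\text{for }x\ge-1 .
\end{equation}

Let $\lambda_A<\lambda_A'$ be the two lowest eigenvalues of $-d^2/ds^2+w_A$, and let
$\Pi_A$ project on its ground state. As $A\to\infty$ the potentials increase to $w$,
and the two eigenfunctions stay bounded in $H^1$ with uniformly small tails. By the
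min-max principle, $\lambda_A$ and $\lambda_A'$ converge to the two lowest
eigenvalues of $K$, which are distinct. Also $\Pi_A\to|\psi\rangle\langle\psi|$ in
norm.

Choose smooth functions $\theta_\pm(x)=\theta_+(\pm x)$ with
$\theta_+^2+\theta_-^2=1$ and $\theta_+=0$ for $x\le-1$. Let $\Psi_\pm$ be
$\sqrt\ell\,\theta_\pm(x_I)\Psi$, written in the variable $s=(\pm x_I-R)/\ell$. This
localization costs an energy $O(1)$. Thus \eqref{bo} and \eqref{wA} give
\begin{equation}
e_N\ge\lambda_A+(\lambda_A'-\lambda_A)\sum_\pm\|(1-\Pi_A)\Psi_\pm\|^2-O(\ell^2).
\end{equation}
Let $N\to\infty$ and then $A\to\infty$. We obtain $e_N\to\lambda$, which is
\eqref{energy}, and
\[
\Big\|\Psi_\pm-\psi\int\psi\,\Psi_\pm\,ds\Big\|\to0 .
\]
By parity $\|\Psi_\pm\|^2=\frac12$. Taking $\Theta_\pm$ to be the normalized function
$\int\psi\,\Psi_\pm\,ds$ gives \eqref{wave}. Equations \eqref{dens} and \eqref{mom}
follow from the Cauchy--Schwarz inequality and Plancherel's theorem.

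\subsection{Contact and pair correlation}

If concave functions converge pointwise on an open interval, their derivatives
converge wherever the limit is differentiable. Now $R$ and $\ell$ do not depend on
$\eta$, so $e_N$ is concave in $\eta$. The simple eigenvalue $\lambda$ is
differentiable, with $d\lambda/d\eta=2\int u^2\psi^2$. The Hellmann--Feynman theorem
then gives \eqref{contact}.

For \eqref{pair}, let $f(s,s')$ be continuous with compact support. Add to $H$ the
term
\[
\frac{\alpha g}{\ell}\sum_j\sum_\pm
f\Big(\frac{\pm x_I-R}\ell,\frac{\pm x_j-R}\ell\Big).
\]
At fixed $x_I$ this adds to $\nu$ a measure of bounded total variation, which
vanishes unless $x_I$ is in an edge layer. The inequality $U\ge\int\rho^\nu d\nu$
still holds. The argument of appendix~\ref{main} therefore applies with $w$ replaced
by $w+2\alpha\int f(s,s')u(s')^2ds'$. The energy is concave in $\alpha$, and
differentiating at $\alpha=0$ gives
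\[
4g\ell\,\Big\langle\sum_jf\Big(\frac{x_I-R}\ell,\frac{x_j-R}\ell\Big)\Big\rangle
\to2\iint f(s,s')\,\psi(s)^2u(s')^2\,ds\,ds' .
\]
This is \eqref{pair}.

\subsection{The remaining values of $\eta$}

For $1<\eta<\infty$, \eqref{phases} follows from \eqref{dens}. For $\eta=1$ we have
$\Psi=\Phi_{N+1}$, and it follows from \eqref{tf}.

For any finite $\eta$, equations \eqref{U} and \eqref{bulk} together with $U\ge0$
give
\begin{equation}\label{Ulow}
U\ge\eta(1-\epsilon)(\mu-V)-\eta A\ell^{-2}\qquad\text{everywhere}.
\end{equation}
Let $\eta<1$. A trial state $f(x_I)\Phi_N$, with fixed $f$ of compact support, gives
$E-E_N\le\eta\mu+o(\mu)$. With \eqref{bo} and \eqref{Ulow} this implies
$(1-\eta)\langle V(x_I)\rangle\le\epsilon\mu+o(\mu)$. Since $\epsilon$ is arbitrary,
$\langle x_I^2\rangle=o(R^2)$.

For $g_{IM}=\infty$ we need a trial state that vanishes at contact. Let $\chi$ fall
linearly from 1 at $y$ to 0 at $y+d$, and be constant on either side. Let
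$n_y=\int_y^\infty\rho$, where $\rho$ is the density of $\Phi_N$. For
$F=\prod_j\chi(x_j)$,
\[
\|F\Phi_N\|^2\ge1-n_y,\qquad
\langle F\Phi_N|H_N-E_N|F\Phi_N\rangle=\tfrac12\int|\nabla F|^2\Phi_N^2
\le\frac{n_y}{2d^2}.
\]
So if $n_y<1$ and $f$ is normalized and supported in $x\ge y+d$,
\begin{equation}\label{hard}
E\le E_N+\langle f|h|f\rangle+\frac{n_y}{2d^2(1-n_y)}
\qquad\text{for all }g\ge0,\ g_{IM}\le\infty .
\end{equation}
For $g>0$ take $y=R+1$ and $d=1$. By \eqref{tail}, $E\le E_N+\mu+O(R)$. On the other
hand, $H$ is bounded below by the Hamiltonian with $\eta=2$. For that Hamiltonian,
$U\ge0$ and \eqref{Ulow} with $\epsilon=\frac14$ give
\[
V+U-\mu\ge\tfrac12|V-\mu|-2A\ell^{-2}.
\]
Hence $\langle|V(x_I)-\mu|\rangle=O(R)$, which completes the proof of
\eqref{phases}.

\subsection{Ideal bosons}

Let $g=0$ and $R=\sqrt{\ln N}$. For the lower bound we may reduce the coupling to
$b=\min(g_{IM},1)$. Then $U(y)=N\varepsilon(y)$, where
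\[
\varepsilon(y)=\inf_F\frac{\frac12\int F'^2d\gamma+b\,\pi^{-1/2}e^{-y^2}F(y)^2}
{\int F^2d\gamma},\qquad d\gamma=\pi^{-1/2}e^{-x^2}dx .
\]
The Gaussian Poincar\'e inequality and the Sobolev inequality on $[-1,1]$ give
$\int(F-F(0))^2d\gamma\le C\int F'^2d\gamma$. The Cauchy--Schwarz inequality gives
$|F(y)-F(0)|^2\le\sqrt\pi\,|y|e^{y^2}\int F'^2d\gamma$. Hence
\[
\varepsilon(y)\ge\frac{c_b\,e^{-y^2}}{1+|y|},\qquad c_b>0 .
\]
For $|y|\le R-\ell/A$ it follows that $U(y)\ge c_b\,e^{R\ell/A}/(1+R)$. This exceeds
every power of $R$, because $R\ell=2^{-1/3}R^{2/3}$. So $w_N\ge w_A$ for $x\ge-1$ and
large $N$, where now $w_A=A$ for $s<-1/A$ and $w_A=\min(s,A)$ otherwise. These
potentials increase to the potential of the Airy problem \eqref{airy}.

For the upper bound use \eqref{hard} with $d=\epsilon\ell$ and $y=R+d$. Then
$n_y\le Ne^{-y^2}\le e^{-2\epsilon R\ell}$, so the last term tends to zero. Choosing
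$f$ proportional to $\psi(s-2\epsilon)$ gives $\limsup e_N\le\lambda+2\epsilon$ for
every $\epsilon>0$. The rest of appendix~\ref{main} applies unchanged and proves
\eqref{energy}--\eqref{mom}.

\end{document}
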